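\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,parskip}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}

\title{Edge-coloring $K_{n,n}$ with no few-colored copy of a sparse graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r(G,H,q)$ be the fewest colors on the edges of $G$ with which each copy of $H$ can be given at least $q$ colors. Let $H$ be a connected bipartite graph of bounded degree with $v$ vertices, $e$ edges and smaller part of size $a$, and let $q\ge C(e-v+2)$ for a large constant $C$. We prove that $r(K_{n,n},H,q)=n/\lfloor\frac{a-1}{q-1}\rfloor+o(n)$ if $q\le a$, and that it is polynomially larger than $n$ if $q>a$. This determines the linear range for all long even cycles and all large bounded-degree trees, and gives the leading constant for all but boundedly many $q$ in that range. For $H=C_{2k}$ we show that the growth is $n^{2-\Theta(1/k)}$ at $q=k+1$ and quadratic afterwards.
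\end{abstract}

\section{Introduction}
An edge-coloring of a graph $G$ is an {\em $(H,q)$-coloring} if at least $q$ colors appear on each copy of $H$, and the {\em generalized Ramsey number} $r(G,H,q)$ is the least number of colors in such a coloring. The problem goes back to Erd\H{o}s and Shelah \cite{E75} and to Erd\H{o}s and Gy\'arf\'as \cite{EG}, who studied cliques. Axenovich, F\"uredi and Mubayi \cite{AFM} considered general $H$. They showed with the local lemma that if $H$ has $v$ vertices and $e$ edges, and $G$ is $K_n$ or $K_{n,n}$, then
\begin{equation}\label{eqn:LLL}
r(G,H,q)=O\left(n^{(v-2)/(e-q+1)}\right).
\end{equation}
They also showed that for connected $H$, linear growth begins at $q=e-v+3$.

Two basic questions about the linear range are where it ends and what the leading constant is. On the first, S\'ark\"ozy and Selkow \cite{SS} showed that for $H=K_p$ there are $O(\log p)$ linear values of $q$. Krueger \cite{K} found the order of $r(K_n,P_v,q)$ for the $v$-vertex path, except when $(v,q)=(2k+1,k+1)$. There he obtained the bounds $\Omega(n^{3/2}/\log n)$ and $O(n^{2-1/k})$ for $k\ge4$. On the second, several sharp constants have been found at the first linear value $q=e-v+3$, mostly with conflict-free hypergraph matchings \cite{BBHZ,BCD,BCDP,JM,LM}. In particular, Bal and Bennett \cite{BB} proved
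\begin{equation}\label{eqn:BB}
r(K_{n,n},C_{2k},3)\le\frac{3k-2}{2(k-1)(2k-1)}n+o(n),
\end{equation}
showed that this is sharp for $k=3$, and proposed the study of $r(K_{n,n},C_{2k},q)$ for $q>3$.

We address both questions for all sparse connected bipartite graphs of bounded degree.

\begin{theorem}\label{thm:main}
For every $\Delta\ge2$ there are $C,\kappa>0$ such that the following holds. Let $H$ be a connected bipartite graph with $v$ vertices, $e$ edges, maximum degree at most $\Delta$, and smaller part of size $a$. Let $C(e-v+2)\le q\le e$. If $q\le a$ then
\begin{equation}\label{eqn:main1}
r(K_{n,n},H,q)=\frac{n}{\lfloor (a-1)/(q-1)\rfloor}+o(n),
\end{equation}
and if $q>a$ then
\begin{equation}\label{eqn:main2}
r(K_{n,n},H,q)=\Omega(n^{1+\kappa}).
\end{equation}
\end{theorem}

Thus when $a\ge C(e-v+2)$, the growth is linear exactly for $e-v+3\le q\le a$. For trees and even cycles the hypothesis on $q$ says only that it exceeds a constant. By \eqref{eqn:LLL}, this hypothesis is best possible up to the value of $C$. Our $C$ is large, so the theorem does not cover small values such as $q=4$, and \eqref{eqn:BB} shows that \eqref{eqn:main1} fails for cycles when $q=3$.

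For cycles the jump at $q=a+1$ goes almost all the way to $n^2$. The same argument narrows the gap in Krueger's remaining case when $k$ is large.

\begin{theorem}\label{thm:cycles}
For $k\ge3$ and $k+2\le q\le 2k$ we have $r(K_{n,n},C_{2k},q)=\Theta(n^2)$. For $k\ge6$ we have
\begin{equation}\label{eqn:jump}
\Omega\left(n^{2-2/\lfloor k/3\rfloor}\right)\le r(K_{n,n},C_{2k},k+1)\le O\left(n^{2-2/k}\right),
\end{equation}
and the lower bound also holds for $r(K_n,P_{2k+1},k+1)$.
\end{theorem}

The upper bound in \eqref{eqn:jump} is \eqref{eqn:LLL}. The upper bound in \eqref{eqn:main1} is the standard coloring by stars. Put $s=\lfloor(a-1)/(q-1)\rfloor$, split one side of $K_{n,n}$ into $\lceil n/s\rceil$ groups of at most $s$ vertices, and color each edge by the group it meets. A copy of $H$ has at least $a>s(q-1)$ vertices on that side, so it meets at least $q$ groups.

The work is in the lower bounds. Counting edges in the largest color classes is not enough. For $C_{2k}$, the union of $q-2$ classes has no $P_{2k}$, and this gives only $\frac{q-2}{2(k-1)}n$ colors, less than half of \eqref{eqn:main1}. Our main idea is to use the completeness of the host: we can cut $H$ into pieces, embed them far apart, and pay one color for each cut edge. We use this to show that most edges lie in monochromatic stars of linear size. If there are too few colors, then neither side can supply enough of these stars alone. The remaining edges then provide room for extra vertices of $H$, which more than repays the cost of cutting.

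We prove \eqref{eqn:main2} in Section \ref{sec:above}, the lower bound in \eqref{eqn:main1} in Section \ref{sec:below}, and Theorem \ref{thm:cycles} in Section \ref{sec:cycles}. Section \ref{sec:conclusion} contains a conjecture and answers a further question of Krueger about trees.

Throughout, $A\cup B$ is the bipartition of $K_{n,n}$ and $n\to\infty$ with all other parameters fixed. Implied constants may depend on all these parameters unless we say otherwise. Those in $O_\Delta(\cdot)$ depend only on $\Delta$. We freely use two standard facts. A graph with $N$ vertices and at least $dN$ edges has a subgraph of minimum degree at least $d$. A bipartite graph of minimum degree at least $d$ contains every tree with at most $d$ edges, with the parts placed either way round.

\section{Lower bound for $q>a$}\label{sec:above}
In this section and the next, $H$ has parts $U,W$ with $|U|=a$, and $H_0$ is a spanning tree of $H$. Put $t=q-1$ and $g=e-v+1$. Then
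\[
v\le2\Delta a,\qquad t\ge C-1,\qquad g\le t/C.
\]
A copy of $H$ is {\em bad} if it has at most $t$ colors.

\subsection{Two tools}
The first tool is folklore.

\begin{lemma}\label{lem:cut}
For any real $\ell\ge1$, we can delete at most $v/\ell$ edges from $H_0$ so that every component has at most $\Delta\ell$ vertices.
\end{lemma}
\begin{proof}
Root $H_0$ at a leaf. While the root's component has more than $\Delta\ell$ vertices, take a lowest vertex in it whose subtree has at least $\ell$ vertices. This subtree has at most $1+(\Delta-1)\ell\le\Delta\ell$ vertices, and we cut it off.
\end{proof}

We call these components the {\em pieces}. To {\em place} the pieces is to embed them disjointly with $U$ on one side of $K_{n,n}$ and $W$ on the other. Since the host is complete,
\begin{equation}\label{eqn:cost}
\text{a placement using $j$ colors extends to a copy of $H$ with at most $j+g+v/\ell$ colors.}
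\end{equation}
Let $R_b$ be the complete $b$-ary tree of depth $b$. It contains every tree on at most $b$ vertices, with the parts placed either way round.

\begin{lemma}\label{lem:light}
For every $j\ge1$ there is $K\ge1$ such that the following holds for all integers $n\ge1$ and $D\ge2$. Let $G\subseteq K_{n,n}$ have at least $n^2/D$ edges, colored with at most $Dn$ colors so that every monochromatic star has at most $n/D^K$ edges. Then for every tree $R$ with $j$ edges, $G$ contains $D$ vertex-disjoint copies of $R$ using at most $2j$ colors in total.
\end{lemma}
\begin{proof}
We take $K$ large in terms of $j$. Since $G$ has an edge, $n\ge D^K$.

If a color class has a subgraph of minimum degree at least $D(j+1)$, we find the copies greedily. Otherwise each class has an orientation with all outdegrees less than $D(j+1)$. Within a class, number the out-edges at each vertex. The edges with a given number and tail in $B$ form a star forest with centers in $A$. By symmetry we may therefore assume that at least $n^2/(2D)$ edges are partitioned into $N=(j+1)D^2n$ monochromatic star forests with centers in $A$, some possibly empty. Put
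\[
p=\frac{n}{8DN}=\frac1{8(j+1)D^3},\qquad L=4jp^{-2j}.
\]

Suppose first that at least $n^2/(4D)$ of these edges lie in stars with at least $L$ leaves. Discard all other stars. On average a vertex of $B$ is a leaf in at least $2pN$ forests. By convexity, some $2j$ forests have a common set $Y$ of leaves with
\[
|Y|\ge n\binom{2pN}{2j}\Big/\binom N{2j}\ge p^{2j}n.
\]
These forests have at most $2jn/L\le|Y|/2$ centers. So their edges at $Y$ form a graph with $2j|Y|$ edges and at most $3|Y|/2$ vertices. Deleting at most $D(j+1)$ vertices destroys at most $2j(j+1)Dn/D^K\le j|Y|/2$ edges, and what remains still contains $R$. We can thus choose the $D$ copies one at a time.

Otherwise at least $n^2/(4D)$ edges lie in stars with fewer than $L$ leaves. Split them into at most $LN$ monochromatic matchings. Their union has a subgraph of minimum degree at least $n/(8D)$, so it admits at least $(n/(16D))^{j+1}$ embeddings of $R$. For each embedding, record which matching contains each edge of $R$. Some record is shared by at least
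\[
\frac{(n/(16D))^{j+1}}{(LN)^j}\ge (j+1)^2D
\]
embeddings. The inequality holds because the left side is at least $n/D^{K'}$ for some $K'$ depending only on $j$. An embedding with this record is determined by the image of any one vertex of $R$. Hence each meets at most $(j+1)^2$ of them, and we can select $D$ disjoint ones.
\end{proof}

\subsection{Proof of \eqref{eqn:main2}}
Here $a\le t$. Cut $H_0$ with $\ell=8\Delta$, so that $v/\ell\le t/4$. Let $R=R_{8\Delta^2}$ have $j$ edges, and take $K$ from Lemma \ref{lem:light}. Put $\kappa=1/(2K(\Delta+1))$ and $D=\lceil n^\kappa\rceil$. We find a bad copy in any coloring with at most $Dn$ colors, for $n$ large.

Suppose at least half of the edges lie in no monochromatic star with more than $n/D^K$ edges. Lemma \ref{lem:light} gives $D\ge v$ disjoint copies of $R$, and we place each piece in its own copy. By \eqref{eqn:cost} we obtain $H$ with at most $2j+g+t/4\le t$ colors.

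Otherwise, by symmetry, at least $n/4$ vertices of $A$ are centers of such stars. Keeping one star at each gives a graph with $\Omega(n^{2-K\kappa})$ edges. Form $H'$ from two disjoint copies of $H$ by adding one edge between the two copies of $U$. By a theorem of F\"uredi \cite{F} (see also \cite{AKS}), every bipartite graph $F$ of maximum degree at most $d$ has $\mathrm{ex}(N,F)=O(N^{2-1/d})$. Since $K\kappa<1/(\Delta+1)$, our graph contains $H'$. One of its two copies of $H$ has $U$ in $A$, and this copy has at most $a\le t$ colors. \qed

\section{Lower bound for $q\le a$}\label{sec:below}
Let $s=\lfloor(a-1)/t\rfloor\ge1$, so $ts<a\le t(s+1)$. Fix $\eps\in(0,1)$ and put $\eps'=\eps/(2(s+\eps))$. We use constants
\[
1/C\ll\delta\ll1/\Delta\qquad\text{and}\qquad\eta\ll\gamma\ll\eps,\ 1/v,
\]
chosen from right to left, with $1/\delta$ and $1/\gamma$ integers. Only $\gamma$ and $\eta$ depend on $H$, $q$ and $\eps$.

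Suppose for contradiction that for infinitely many $n$ there is a coloring with no bad copy, using a palette of $T=\lfloor n/(s+\eps)\rfloor$ colors. Some colors may be unused, and we pass to subsequences of $n$ when needed. Note that
\begin{equation}\label{eqn:sT}
sT\le(1-2\eps')n.
\end{equation}

\subsection{Big stars and light edges}
The edges of one color at one vertex form a {\em big star} if there are at least $\eta n$ of them. An edge is {\em light} if it is in no big star. No color class contains $H_0$, since $g+1\le t$. So each color has at most $2vn$ edges, and hence $O(1)$ big stars. Each vertex is the center of at most $1/\eta$ big stars. We have the following two properties.

\begin{itemize}
\item[(P1)] Let $R=R_b$ with $b\le\Delta\delta^{-3}$. Any set of at least $\gamma n^2$ light edges contains $1/\gamma$ disjoint copies of $R$ using at most $2e(R)$ colors in total.
\item[(P2)] Let $b,j$ be fixed. Suppose each of $\Omega(n)$ colors comes with a list of $b$ of its big stars. Then there are $j$ of these colors whose $i$th stars have $\Omega(n)$ common leaves, for every $i\le b$.
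\end{itemize}

Property (P1) is Lemma \ref{lem:light} with $D=1/\gamma$. For (P2), the product of the $b$ leaf sets of a color has density at least $(\eta/2)^b$ in $(A\cup B)^b$. By convexity some $j$ of these products have $\Omega(n^b)$ common points.

\begin{claim}\label{clm:centers}
All but $o(n)$ vertices are centers of big stars or are incident to at least $\eps'n$ light edges.
\end{claim}
\begin{proof}
Say that a vertex is {\em overloaded} in a color if it is a leaf of at least $s+1$ big stars of that color. Suppose there are $\Omega(n^2)$ such vertex-color pairs. By convexity, there are $t$ colors and $\Omega(n)$ vertices overloaded in all of them. These colors have $O(1)$ big stars, so $v$ of the vertices are leaves of the same $t(s+1)\ge a$ stars. Distinct big stars with a common leaf have distinct centers. We get a $K_{a,v}$ with at most $t$ colors, and so a bad copy.

Hence all but $o(n)$ vertices are overloaded in only $o(n)$ colors. Each such vertex is a leaf of at most $sT+o(n)\le(1-\eps')n$ big stars. If it is not a center, all its other edges are light.
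\end{proof}

The next claim allows us to use centers on both sides at once.

\begin{claim}\label{clm:pack}
Cut $H_0$ with parameter $\ell$, and let $J$ be a set of colors with $|J|+g+v/\ell\le t$. Let $X_1,\dots,X_h$ be disjoint sets, each contained in $A$ or in $B$. Suppose that for each $i$, at least $v$ vertices are joined to all of $X_i$ in colors from $J$. If $\bigcup X_i$ has $p$ vertices on one side and $p'$ on the other, then
\[
p+p'/\Delta<a+h\Delta\ell.
\]
\end{claim}
\begin{proof}
Suppose not, and say $p$ counts the vertices in $A$. Assign pieces having at least one edge to the sets $X_i$ for as long as possible. A piece $Q$ occupies $|Q\cap U|$ vertices of $X_i$ if $X_i\subseteq A$, and $|Q\cap W|$ vertices if $X_i\subseteq B$.

If such a piece is left over, every $X_i$ has fewer than $\Delta\ell$ unoccupied vertices. Each assigned piece satisfies $|Q\cap U|\ge|Q\cap W|/\Delta$. So the assigned pieces contain more than $p+p'/\Delta-h\Delta\ell\ge a$ vertices of $U$, which is impossible.

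Thus all these pieces are assigned. Map the other part of each one to unused common neighbors of its set $X_i$ in colors from $J$. Map single-vertex pieces to unused vertices on the correct side. Now \eqref{eqn:cost} gives a bad copy.
\end{proof}

\subsection{The case $s\le1/\delta$}
Here $v\le4\Delta t/\delta$. Take $\ell=\delta^{-3}$ and $j=t-\lceil5\Delta\delta^2t\rceil$, so that $j+g+v/\ell\le t$ and $j\ge(1-6\Delta\delta^2)t$.

There are fewer than $\gamma n^2$ light edges, since otherwise (P1) places the pieces with at most $2e(R_{\Delta\ell})\le j$ colors. So at most $2\gamma n/\eps'$ vertices are incident to $\eps'n$ light edges. By Claim \ref{clm:centers}, at least $(2-\eps')n$ vertices are centers. Choose one big star at each of them.

By \eqref{eqn:sT} we have $2sT\le(2-4\eps')n$. Since each color has $O(1)$ big stars, $\Omega(n)$ colors have at least $2s+1\ge s+2$ chosen stars. After possibly swapping the sides, $\Omega(n)$ colors have a list of $s+2$ chosen stars whose first $s+1$ are centered in $A$. Apply (P2), and let $X_i$ be the set of centers of the $i$th stars in the resulting $j$ colors. These $s+2$ sets are disjoint and have size $j$. In the notation of Claim \ref{clm:pack},
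\[
p+\frac{p'}\Delta\ge\left(s+1+\frac1\Delta\right)j\ge a+\frac t\Delta-18\Delta\delta t\ge a+(s+2)\Delta\ell,
\]
a contradiction.

\subsection{The case $s>1/\delta$}
Now $a\le(1+\delta)ts$. Take $\ell=\delta^3a$ and $j=t-\lceil\delta t\rceil$. Then $v/\ell\le2\Delta\delta^{-3}$, so again $j+g+v/\ell\le t$. We first show that the coloring is close to a coloring by stars from one side.

\begin{claim}\label{clm:fewlight}
There are at most $\delta n^2$ light edges.
\end{claim}
\begin{proof}
Otherwise some $j$ colors contain at least $j\delta n^2/T\ge\delta an/2$ light edges. Deleting at most $v$ vertices destroys at most $vj\eta n\le n$ of them. What remains has a subgraph of minimum degree at least $\delta a/8\ge\Delta\ell$. So we can place the pieces one at a time in these colors, giving a bad copy.
\end{proof}

For a big star $S$, let $\theta_Sn$ be its number of leaves. Call $S$ {\em full} if its center is in $A$ and $\theta_S\ge1-1/(100\Delta)$.

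\begin{claim}\label{clm:full}
After possibly swapping the sides, there are at least $(1-\delta^{1/3})n$ full stars.
\end{claim}
\begin{proof}
Let $h=\delta^{-2}$ and $\phi(\theta)=1-(1-\theta)^h$. Put $\Phi_A=\frac1n\sum\phi(\theta_S)$, summed over the big stars centered in $A$, and define $\Phi_B$ likewise.

Choose a uniformly random set $J$ of $j$ colors, and independently choose $h$ uniformly random vertices from each side, with repetition. Consider the big stars with color in $J$ having a chosen vertex as a leaf. Let $p$ and $p'$ count those centered in $A$ and in $B$. Then $p,p'=O(1)$, $\E p\ge js\Phi_A$ and $\E p'\ge js\Phi_B$.

Each color shares a center with only $O(1)$ other colors. So with probability $1-o(1)$, the big stars with colors in $J$ have distinct centers. Given $J$, classify the vertices according to which of these stars have them as a leaf. There are $O(1)$ classes, so with probability $1-o(1)$ every chosen vertex is in a class of size at least $v$. When both events hold, assign the center of each counted star to one of its chosen leaves. This gives at most $2h$ sets to which Claim \ref{clm:pack} applies, and so $p+p'/\Delta<(1+2\Delta\delta)a$. Taking expectations, and using symmetry,
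\begin{equation}\label{eqn:Phi}
\Phi_A+\Phi_B/\Delta\le1+O_\Delta(\delta),\qquad \Phi_B+\Phi_A/\Delta\le1+O_\Delta(\delta).
\end{equation}

Call a vertex {\em weak} if the big stars centered at it have fewer than $\delta n$ edges in total. By Claim \ref{clm:fewlight}, at most $3\delta n^2$ edges join two weak vertices. So one side, say $A$, has at most $\sqrt{3\delta}\,n$ weak vertices. As $\phi$ is increasing and subadditive, each other vertex of $A$ contributes at least $\phi(\delta)\ge1-\delta$ to $n\Phi_A$. Thus $\Phi_A\ge1-O_\Delta(\sqrt\delta)$, and \eqref{eqn:Phi} gives $\Phi_B=O_\Delta(\sqrt\delta)$.

Since $\theta\le\phi(\theta)$, big stars centered in $B$ cover only $O_\Delta(\sqrt\delta)n^2$ edges. So, summing from now on over big stars centered in $A$, we have $\sum\theta_S\ge(1-O_\Delta(\sqrt\delta))n$. Also $\phi(\theta)\ge\theta+\theta(1-\theta)$, whence
\[
\sum\theta_S(1-\theta_S)\le n\Phi_A-\sum\theta_S\le O_\Delta(\sqrt\delta)n.
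\]
Stars that are not full therefore contribute $O_\Delta(\sqrt\delta)n$ to $\sum\theta_S$. Each full star contributes at most $1$, and the claim follows.
\end{proof}

Distinct full stars have distinct centers, and any $\Delta$ full stars have at least $n/2$ common leaves. Given $a$ full stars, we could map $U$ to their centers and embed $W$ greedily. Hence
\begin{equation}\label{eqn:fewfull}
\text{any $t$ colors have fewer than $a$ full stars in total.}
\end{equation}
In particular, fewer than $t$ colors have more than $s$ full stars.

Put $\beta=\delta^{1/8}$. A color is {\em rich} if it has at least $(1-\beta)s$ full stars, and {\em poor} otherwise. If there are $T'$ poor colors, Claim \ref{clm:full} gives $(1-\delta^{1/3})n\le sT-\beta sT'+O(1)$. Therefore
\begin{equation}\label{eqn:poor}
T'\le\beta n/s,
\end{equation}
and at least half of all colors are rich.

A rich color {\em covers} $y\in B$ if $y$ is a leaf of at least half of its full stars, and so of at least $s/4$ of them. Each rich color covers all but at most $n/100$ vertices of $B$. Call $y$ {\em good} if at least three quarters of the rich colors cover it. All but at most $n/25$ vertices of $B$ are good. By a {\em claw} we mean a copy of $K_{1,\Delta}$ with center in $A$ and good leaves, not necessarily monochromatic. Claws will hold the vertices of $U$ for which we have no full star. Let $m=\lfloor a/(1000\Delta^4)\rfloor$.

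\begin{claim}\label{clm:claws}
There is a set $J_1$ of at most $t/2$ colors, at most $\beta t$ of them poor, and there are $2m$ disjoint claws with all colors in $J_1$. None of these claws shares its center with a full star whose color is in $J_1$.
\end{claim}
\begin{proof}
Suppose first that at least $n/3$ good vertices are incident to at least $\eps'n$ light edges. Apply (P1) with $R=R_{\Delta+1}$ to the light edges at good vertices. We obtain $1/\gamma\ge2m+a$ disjoint claws using at most $2e(R)\le\beta t$ colors. By \eqref{eqn:fewfull}, fewer than $a$ of them have a forbidden center.

Otherwise, by Claim \ref{clm:centers}, at least $n/2$ good vertices are centers of big stars. Choose one star at each. If at least $n/4$ chosen stars have rich colors, then $\Omega(n)$ rich colors have at least $b=\lceil s/8\rceil$ chosen stars, since $T\le n/s$. If not, then by \eqref{eqn:poor}, $\Omega(n)$ poor colors have at least $b=\lceil s/(8\beta)\rceil$ chosen stars.

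In either case, (P2) provides $\Delta$ of these colors and $b$ disjoint $\Delta$-sets of good vertices, each set having $\Omega(n)$ common neighbors in those colors. Do this $\lceil2m/b\rceil$ times with new colors, and let $J_1$ consist of all the colors used. The $\Delta$-sets are all disjoint, because we chose one star per vertex. Now pick a different common neighbor for each set, avoiding the forbidden centers. In the rich case $|J_1|\le16\Delta m/s+\Delta\le t/2$. In the poor case $|J_1|\le16\beta\Delta m/s+\Delta\le\beta t$.
\end{proof}

Let $J_2$ be a uniformly random set of $t-g-|J_1|\ge t/4$ rich colors. With probability $1-o(1)$, it avoids $J_1$ and the colors of all full stars centered at the centers of our claws. By Chebyshev's inequality, a given good vertex is covered by fewer than half of the colors in $J_2$ with probability at most $16/t$. By Markov's inequality, with probability at least $1/2$ at most $m$ claws have such a leaf. Fix a choice of $J_2$ with all these properties, and keep $m$ claws having no such leaf.

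Let $X$ be the set of centers of full stars with colors in $J_1\cup J_2$. It contains no center of a claw, and
\[
|X|\ge(t-g-\beta t)(1-\beta)s\ge(1-4\beta)a\ge a-m.
\]
Each leaf of a kept claw lies in at least $(t/8)(s/4)\ge a/64\ge\Delta^2m$ of these stars.

We now embed $H_0$. At most $\Delta^4$ vertices of $U$ are within distance $4$ of a given one. So we can choose $m$ vertices $U'\subseteq U$ at pairwise distance at least $6$ in $H_0$. Map them to the centers of the claws, and map their neighbors to the corresponding leaves. At most $\Delta^2m$ vertices are at distance $2$ from $U'$, and each has exactly one embedded neighbor. Map each of them to an unused vertex of $X$ whose full star contains the image of that neighbor. Map the rest of $U$ to unused vertices of $X$. Every remaining vertex of $W$ now has all its neighbors in $X$, and we map it to an unused common leaf of their full stars.

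This copy of $H_0$ uses at most $t-g$ colors, so it extends to a bad copy of $H$. The contradiction shows that $r(K_{n,n},H,q)>n/(s+\eps)$ for all large $n$. Since $\eps$ was arbitrary, Theorem \ref{thm:main} is proved. \qed

\section{Improved lower bounds for cycles}\label{sec:cycles}
As in Krueger's treatment of paths \cite{K}, we separate colorings with many monochromatic stars from those with many monochromatic matchings. Let $k\ge3$, and let $L$ be the Ramsey number $R(3,k+1)$.

\subsection{Stars}
\begin{lemma}\label{lem:stars}
Let $k'\in\{k,k+1\}$ and let $n$ be large. If at least $n^2/2$ edges of $K_{n,n}$ lie in monochromatic stars with at least $L$ edges, then some $C_{2k'}$ is a union of $k'$ monochromatic two-edge paths.
\end{lemma}
\begin{proof}
By symmetry we may take $n^2/(8L)$ edge-disjoint monochromatic stars centered in $A$, each with exactly $L$ leaves. Call a pair in $B$ {\em thick} if it lies in at least $k'$ of the leaf sets. The corresponding centers are distinct. So if $k'$ vertices form only thick pairs, we build the cycle greedily.

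Otherwise every leaf set contains a triple with no thick pair. From these we can greedily select $\Omega(n^2)$ triples, one per star, of which no two share a pair. Let $\Gamma$ be the graph on $B$ formed by these triangles, and label each edge by the center of its star. Each vertex meets at most two edges of any one label.

The triangle removal lemma \cite{RS} says that an $n$-vertex graph with $\Omega(n^2)$ edge-disjoint triangles has $\Omega(n^3)$ triangles. By supersaturation \cite{ES}, $\Gamma$ then has $\Omega(n^{3k'})$ copies of $K_{k',k',k'}$, and hence $\Omega(n^{k'})$ copies of $C_{k'}$. Only $O(n^{k'-1})$ of these repeat a label. Take one that does not, and subdivide each edge by its label.
\end{proof}

In a $(C_{2k},k+2)$-coloring, Lemma \ref{lem:stars} shows that at least $n^2/2$ edges lie in no monochromatic $L$-edge star. There is also no monochromatic matching of size $k$, as it would extend to a $C_{2k}$ with at most $k+1$ colors. So each color has at most $2kL$ of these edges. This proves the first assertion of Theorem \ref{thm:cycles}.

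\subsection{Matchings}
The following is a variant of Janzer's lemma on cycles without conflicts \cite{J}, with the degree weights used in \cite{JS,KLLT}. We include the proof.

\begin{lemma}\label{lem:walk}
Let $h\ge2$, and let $\Gamma$ be a graph with $N\ge1$ vertices, none isolated. Each vertex and edge carries a set of at most two labels, and an edge shares no label with its ends. Suppose that for every vertex $w$ and label $z$, at most $\rho\,d(w)$ neighbors $w'$ have $z$ on $w'$ or on $ww'$. If $20h^3\rho N^{1/h}<1$, then $\Gamma$ has a closed walk of length $2h$ whose $4h$ label sets are pairwise disjoint.
\end{lemma}
\begin{proof}
Let $M(w,w')=(d(w)d(w'))^{-1/2}$ on edges and $0$ elsewhere. The weight of a walk is the product of $M$ over its edges. Closed walks of length $2i$ have total weight $Z_i=\operatorname{tr}M^{2i}$. Since $1$ is an eigenvalue of $M$, we have $Z_h\ge1$. H\"older's inequality then gives $Z_{h-1}\le N^{1/h}Z_h^{1-1/h}\le N^{1/h}Z_h$.

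If a closed walk $w_0w_1\dots w_{2h-1}$ repeats a label, then after a rotation some label of $w_0$ or $w_0w_1$ appears on $Q=w_1\dots w_{h+1}$. For adjacent $w_0,w_1$, let $f(w_0,w_1,u)$ be the total weight of such walks $Q$ ending at $u$. Since $Q$ has at most $4h+2$ labels,
\[
f(w_0,w_1,u)\le M^h(w_1,u),\qquad\sum_{w_0}f(w_0,w_1,u)\le(4h+2)\rho\,d(w_1)M^h(w_1,u).
\]
By the Cauchy--Schwarz inequality, the walks that repeat a label have total weight at most
\[
2h\sum_{w_0\sim w_1}\sum_u\frac{f(w_0,w_1,u)}{\sqrt{d(w_1)}}\cdot\frac{M^{h-1}(u,w_0)}{\sqrt{d(w_0)}}
\le2h\sqrt{(4h+2)\rho Z_h}\sqrt{Z_{h-1}}<Z_h.\qedhere
\]
\end{proof}

To prove the lower bound in \eqref{eqn:jump}, put $h=\lfloor k/3\rfloor$ and $m=\lceil1000h^3n^{2/h}\rceil$. Suppose $K_{n,n}$ has a $(C_{2k},k+1)$-coloring with at most $n^2/(4Lm)$ colors. By Lemma \ref{lem:stars}, at least $n^2/2$ edges lie in no monochromatic $L$-edge star. In each color, split these edges into at most $L$ matchings. Then split those into matchings of size exactly $m$, discarding at most $Lm$ edges per color. We obtain $N_0\ge n^2/(4m)$ edge-disjoint monochromatic matchings. Write $F(x)$ for the partner of $x$ in a matching $F$.

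Form a bipartite graph between these matchings and the pairs $(x,y)\in A\times B$. Join $F$ to $(x,y)$ if $x$ and $y$ lie in different edges of $F$. There are $N_0m(m-1)$ edges. Repeatedly delete matchings of degree less than $m^2/4$ and pairs of degree less than $m/32$. This removes at most $3N_0m^2/8$ edges, leaving a nonempty graph $\Gamma$ on at most $2n^2$ vertices.

Give the pair $(x,y)$ the labels $x,y$, give its edge to $F$ the labels $F(x),F(y)$, and give matchings no labels. From a matching, at most $2m$ steps show a given label. From a pair at most one does, since the matchings are edge-disjoint. So Lemma \ref{lem:walk} applies with $\rho=32/m$. It gives a closed walk $F_1,(x_1,y_1),\dots,F_h,(x_h,y_h)$ for which the $2h$ paths
\[
F_i(x_i)\,x_i\,F_{i+1}(x_i),\qquad F_i(y_i)\,y_i\,F_{i+1}(y_i)\qquad(i\bmod h)
\]
are vertex-disjoint. Add $k-3h$ further disjoint edges of $F_1$. We now have $k-h$ paths on $2k$ vertices, using at most $h$ colors. Equally many have both ends in $A$ as have both ends in $B$, so $k-h$ more edges join them into a $C_{2k}$. It has at most $k$ colors, a contradiction.

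Finally, consider a $(P_{2k+1},k+1)$-coloring of $K_{2n}\supseteq K_{n,n}$. The hypothesis of Lemma \ref{lem:stars} must fail, since deleting one two-edge path from the resulting $C_{2k+2}$ would leave a $P_{2k+1}$ with at most $k$ colors. The rest of the argument is unchanged, except that we replace the last joining edge by an edge to a new vertex. This completes the proof of Theorem \ref{thm:cycles}. \qed

\section{Concluding remarks}\label{sec:conclusion}
Our proof spends colors on cutting $H$, which is why it needs $q$ large. For cycles we expect that $q=3$ is the only exception.

\begin{conjecture}
For all $4\le q\le k$ we have $r(K_{n,n},C_{2k},q)=n/\lfloor(k-1)/(q-1)\rfloor+o(n)$.
\end{conjecture}

Paths and even cycles show only a few polynomially different growth rates as $q$ varies. Krueger \cite{K} asked for which classes of graphs the number of such rates of $r(K_n,H,q)$ is bounded, and suggested that this might hold for trees. It does not. The following combines his greedy argument for stars, the color energy graphs of \cite{FPS,PS}, and Lemma \ref{lem:cut}.

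\begin{theorem}\label{thm:tiers}
Fix $j,\Delta\ge2$ and $\eps\in(0,1)$. Let $H$ be a tree of maximum degree at most $\Delta$, with smaller part of size $a$ and with $v$ sufficiently large. If $\max\{a,(1/j+\eps)v\}<q<v$, then $r(K_{n,n},H,q)=\Omega(n^{j/(j-1)})$.
\end{theorem}
\begin{proof}
Consider an $(H,q)$-coloring. Suppose the maximal monochromatic stars centered in $A$ with at least $2v$ edges contain $E\ge n^2/4$ edges. Repeatedly delete stars with fewer than $v$ leaves, and vertices of $B$ lying in fewer than $v$ stars. This removes at most $E/2+vn<E$ edges. Stars sharing a leaf have distinct centers, so we can greedily embed $H$ using one star for each vertex of its smaller part. That copy has at most $a$ colors, a contradiction. The same applies to $B$, so at least $n^2/2$ edges lie in no monochromatic $2v$-edge star.

Let $m=\lceil Mn^{(j-2)/(j-1)}\rceil$ for a large constant $M$, and suppose there are at most $n^2/(8vm)$ colors. As before, we find $n^2/(4m)$ edge-disjoint monochromatic matchings of size $m$. Join $(x_1,\dots,x_j)\in A^j$ to $(y_1,\dots,y_j)\in B^j$ when the $x_iy_i$ are distinct edges of one matching. This graph has at least $M^{j-1}n^j/2^{j+2}$ edges, so it has a subgraph of minimum degree greater than $j^2v$. At most $j$ neighbors of a tuple contain any given vertex. Hence we can embed $H$ greedily on disjoint tuples, obtaining $j$ disjoint, identically colored copies of $H$.

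Cut $H$ with $\ell=2/\eps$. Group the pieces into $j$-tuples that are isomorphic with the parts preserved. The number of pieces left over is bounded in terms of $j,\Delta,\eps$. Place each group on the $j$ copies of its first member, and place the leftover pieces arbitrarily. For large $v$, this gives a copy of $H$ with at most $v/j+\eps v<q$ colors, a contradiction.
\end{proof}

Take a large tree of maximum degree $\Delta$ in which every vertex of one part has degree $\Delta$, so that $a<v/\Delta$. For $2\le j<\Delta$ and $q=\lfloor(1/j+\eps)v\rfloor+1$, Theorem \ref{thm:tiers} and \eqref{eqn:LLL} confine the exponent to an interval that shrinks to $j/(j-1)$ as $\eps\to0$ and $v\to\infty$. This holds for both $K_{n,n}$ and $K_n$. Such a tree therefore has at least $\Delta-2$ polynomially separated growth rates.

\end{document}
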